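# The bridge of anti-halo orbits at the $L_1,L_2$ collinear libration points: a proof for Hill's problem and for small mass ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the planar and vertical Lyapunov families of the collinear points are joined by a path of planar and anti-halo (axial) periodic orbits. This holds in the spatial Hill problem and, at both $L_1$ and $L_2$, in the circular restricted three-body problem for all sufficiently small mass ratios. The connection was previously known from numerical continuation and from truncated normal forms. We replace the normal form by an exact variational reduction to one function on a rectangle. In Hill's problem we also show that the vertical family is a single curve, with exactly one orbit for each period between $\pi$ and $2\pi$. No computer assistance is used.

## 1 Introduction

Four families of periodic orbits organise the motion near a collinear point: the planar and vertical Lyapunov families, the halo orbits, and the anti-halo or axial orbits. The last family was found numerically. Hénon (1974) located the vertical critical orbits of Hill's problem. Michalodimitrakis (1980) and Zagouras and Markellos (1985) observed that the branch leaving the second of them ends on the vertical family, so that it forms a *bridge* between the two Lyapunov families. The same bridge appears in computations for the restricted problem (Gómez and Mondelo 2001; Doedel et al. 2007). Aydin and Batkhin (2024) give a recent account of Hill's case.

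On the analytical side, Pucacco (2019), building on Celletti et al. (2015) and Ceccaroni et al. (2016), obtained the whole bifurcation sequence from a first-order 1:1 resonant normal form, for any mass ratio. This does not establish the bridge in the true equations. The normal form is almost degenerate and places both ends of the bridge at high energy, where the neglected terms are not controlled. For equal masses at $L_1$ the two thresholds are $2.22$ and $4.76$, against $0.054$ for the halo orbits. The more recent normal form of Lin (2026) also yields approximate orbits. Walawska and Wilczak (2019) proved, with computer assistance, the bifurcation of the halo orbits over a range of mass ratios. We know of no proof of the existence of the bridge, with or without a computer.

Here we give one for the untruncated equations, in Hill's limit and for small mass ratios. We show that anti-halo orbits branch from the planar Lyapunov family, and that a path of planar and anti-halo orbits leads from there to the vertical family.

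The method rests on the convexity of the Newtonian potential as a function of the squared distance. Convexity of this kind is a classical route to uniqueness of ground states (Benguria et al. 1981; Brezis and Oswald 1986), and it was used for the $n$-body action by Chenciner and Desolneux (1998). For other recent uniqueness results, see Albouy and Ureña (2023) on Keplerian arcs and arXiv:2612.12537 on the figure eight. In our setting convexity reduces the problem to two variables, the half-period and the ratio of the two crossings of the $x$-axis. The bridge then follows from a separation argument in the spirit of Rabinowitz (1971). Most of the work goes into showing that the branch cannot escape through a collision, a vanishing period or a large amplitude.

The paper is organised as follows. Section 2 introduces the action and states the results. Section 3 gives a first reduction, valid for every mass ratio. Section 4 reduces Hill's problem further and proves the a priori bounds. Section 5 passes to the restricted problem and constructs the bridge. Section 6 lists what remains open.

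## 2 The action around the collinear equilibria

### 2.1 Equations of motion

We use rotating coordinates with origin at the primary of mass $\mu$, the other primary being at $(-1,0,0)$. Put $\varepsilon=\mu^{1/3}$ for $L_2$ and $\varepsilon=-\mu^{1/3}$ for $L_1$, and replace $(x,y,z)$ by $(\varepsilon x,\varepsilon y,|\varepsilon|z)$. In both cases the equilibrium, denoted by $L$, then lies on the positive $x$-axis.

Let $q=(x,y,z)$, $r=|q|$, $\rho^2=1+2\varepsilon x+\varepsilon^2r^2$ and $u=e^{it}(x+iy)$. Up to a constant and a factor, the action is
$$
A(q)=\int_0^\tau\Big[\tfrac12|\dot u|^2+\tfrac12\dot z^2+\Phi(x,r^2)\Big]dt,
$$
where
$$
\Phi(x,\xi)=\xi^{-1/2}-\tfrac{1-\mu}{2}\,\xi+w\big(x+\tfrac{\varepsilon}{2}\xi\big),\qquad
w(s)=\frac{1-\mu}{\varepsilon^2}\Big[(1+2\varepsilon s)^{-1/2}-1+\varepsilon s\Big].
$$
The function $w$ is non-negative and strictly convex. As $\varepsilon\to0$ it tends to $\frac32s^2$, with all derivatives, on bounded sets. Hence $\Phi$ is strictly convex in $(x,\xi)$. The equations of motion are
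$$
\ddot u+gu=fe^{it},\qquad \ddot z+gz=0, \tag{1}
$$
with $f=\partial_x\Phi$ and $g=-2\partial_\xi\Phi=r^{-3}+(1-\mu)\rho^{-3}$.

The value $\varepsilon=0$ is Hill's problem. With $V=r^{-3}$ we then have $g=1+V$, $f=3x$ and
$$
\ddot x=2\dot y+3x-Vx,\qquad \ddot y=-2\dot x-Vy,\qquad \ddot z=-z-Vz. \tag{2}
$$
The energy is $E=\frac12|\dot q|^2-\frac32x^2+\frac12z^2-1/r$.

The planar and vertical frequencies at $L$ are $\omega_y$ and $\omega_z=\sqrt{c_2}$, where $c_2=g(L)$. For $\varepsilon=0$ they are given by $\omega_y^2=2\sqrt7-1$ and $\omega_z=2$. So $\omega_z<\omega_y<2\omega_z$ for small $\varepsilon$. By Lyapunov's center theorem (Meyer et al. 2009), the periodic orbits close to $L$ with period close to $2\pi/\omega_y$, respectively $2\pi/\omega_z$, form a single one-parameter family. These are the planar and vertical Lyapunov families.

### 2.2 Symmetric orbits

Let $H$ be the space of paths in $H^1([0,\tau];\mathbb R^3)$ with both ends on the $x$-axis, and write $a=x(0)$, $b=x(\tau)$. Let $H^0$ be the subspace $a=b=0$. We write $\|\cdot\|$ for the $H^1$ norm and $\|\cdot\|_2$ for the $L^2$ norm. Paths with different $\tau$ are compared after rescaling time. With $k=\pi/\tau$ we expand
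$$
x=\sum_{n\ge0}x_n\cos nkt,\qquad y=\sum_{n\ge1}y_n\sin nkt,\qquad z=\sum_{n\ge1}z_n\sin nkt .
$$

The involution $\sigma q(t)=(x,-y,z)(\tau-t)$ preserves $A$ and exchanges $a$ and $b$. Its $(-1)$-eigenspace $H^-$ is spanned by the modes $x_n,y_n$ with $n$ odd and $z_n$ with $n$ even.

The collision-free critical points of $A$ on $H$ are the solutions with $\dot x(0)=\dot x(\tau)=0$. We call them *periodic arcs*, because the rule $q(-t)=(x,-y,-z)(t)$ extends them to orbits of period $2\tau$. Such an orbit is called

- *planar* if $z\equiv0$;
- *vertical* if $z>0$ on $(0,\tau)$ and $\sigma q=q$;
- *anti-halo* if $z>0$ on $(0,\tau)$ and $a\ne b$.

The mirror image $z\to-z$ of an anti-halo orbit is a second orbit, which gives the other lane of the bridge.

**Theorem 1.** *In Hill's problem, for each $\tau\in(\pi/2,\pi)$ there is exactly one vertical orbit with $a>0$. These orbits form a continuous curve, which starts at $L$ as the vertical Lyapunov family and whose amplitude tends to infinity as $\tau\to\pi$. All anti-halo orbits with $a,b>0$ lie in one compact collision-free set.*

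**Theorem 2.** *There are $\tau_*\in(\pi/2,\pi)$ and $\mu_0>0$ such that the following holds in Hill's problem, and at $L_1$ and $L_2$ for $0<\mu\le\mu_0$. The vertical Lyapunov family continues as a curve of vertical orbits $v_\tau$, $\pi/\omega_z<\tau\le\tau_*$. Moreover, there are a continuous path $\gamma_\theta$, $0\le\theta\le1$, of collision-free periodic orbits and numbers $0<\theta_1\le\theta_2<1$ with these properties.*

1. *$\gamma_0=L$, and $\gamma_1=v_\tau$ for some $\tau\in(\pi/\omega_z,\tau_*)$.*
2. *For $0<\theta<1$ the orbit $\gamma_\theta$ has $a<b$ and is either planar or anti-halo. The type changes only finitely many times.*
3. *For $0<\theta\le\theta_1$ the orbits are planar and continue the planar Lyapunov family. Immediately after $\theta_1$ they are anti-halo.*
4. *$\gamma_{\theta_2}$ is planar, and $\gamma_\theta$ is anti-halo for all $\theta_2<\theta<1$.*

The numerical work quoted above indicates that $\theta_1=\theta_2$. We do not prove this.

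## 3 Variational reduction

For a scalar function put $Q_g(\varphi)=\int_0^\tau(\dot\varphi^2-g\varphi^2)\,dt$. For a path put $Q_g(q)=Q_g(\operatorname{Re}u)+Q_g(\operatorname{Im}u)+Q_g(z)$.

A collision-free solution $q\in H$ is a *principal arc* if $z\ge0$ and $Q_g\ge0$ on $H^1_0(0,\tau)$, with $g$ evaluated along $q$. By Sturm's theorem, the second condition says that the solution of
$$
\ddot Z+gZ=0,\qquad Z(0)=0,\quad \dot Z(0)=1,
$$
is positive on $(0,\tau)$. In particular, vertical and anti-halo arcs are principal.

Let $q\in H$ be any collision-free solution, let $\tilde q\in H$ and put $\delta=\tilde q-q$. Using $\tilde r^2-r^2=2q\cdot\delta+|\delta|^2$ and integrating by parts with (1), we get
$$
A(\tilde q)-A(q)=\big[\dot x\,\delta_x\big]_0^\tau+\tfrac12Q_g(\delta)+\int_0^\tau D\,dt, \tag{3}
$$
where
$$
D=\Phi(\tilde x,\tilde r^2)-\Phi(x,r^2)-f\delta_x+\tfrac g2(\tilde r^2-r^2).
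$$
By convexity $D\ge0$, with equality only where $\tilde x=x$ and $\tilde r=r$.

**Remark 3.** Let paths $q_j$ be bounded in $H^1$ and converge uniformly to $q$. Suppose that $\int g_j\varphi^2$ is bounded for some continuous $\varphi$ with $\varphi(t_0)\ne0$. Then $q$ has no collision at $t_0$. Indeed $\int g\varphi^2<\infty$ by Fatou's lemma, whereas a collision would give $g\ge c|t-t_0|^{-3/2}$.

**Proposition 4.** *Let $0<\mu\le1/2$ and $\tau>0$, or let $\varepsilon=0$ and $0<\tau<\pi$. Any two points $a,b$ of the $x$-axis, other than the primaries, are joined in time $\tau$ by exactly one principal arc. This arc minimises $A$ among the paths with the same ends, and depends continuously in $C^2$ on $(a,b,\tau,\varepsilon)$. Its action $S(a,b,\tau)$ is $C^1$ in $(a,b)$, with*
$$
\partial_aS=-\dot x(0),\qquad\partial_bS=\dot x(\tau).
$$
*If $a=b$, then $\sigma q=q$.*

*Proof.* If $q$ is principal and $\tilde q$ has the same ends, (3) gives $A(\tilde q)\ge A(q)$. In the case of equality, $\tilde x=x$, $\tilde r=r$ and $Q_g(\delta)=0$. Then $\delta_y\sin t$ and $\delta_y\cos t$ both lie in the kernel of $Q_g$ on $H^1_0$, which has dimension at most one. So $\delta_y=0$ and $|\tilde z|=z$. This proves minimality and uniqueness, and hence the last assertion.

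For existence, note that $\Phi\ge-r^2/2$ always, and that $\Phi\ge-C(1+|x|)$ if $\varepsilon\ne0$. Thus $A$ is coercive on paths with given ends, locally uniformly in the parameters. Replace $1/r$ and $1/\rho$ by $(r^2+\eta)^{-1/2}$ and $(\rho^2+\eta)^{-1/2}$. The smoothed action has a minimiser, which we may take with $z\ge0$.

The corresponding form $Q_{g_\eta}$ is non-negative on $H^1_0$. If $z\equiv0$, it is the second variation in $z$. Otherwise $z$ is a positive Dirichlet eigenfunction with eigenvalue zero. The minimisers are bounded in $H^1$ as $\eta\to0$, so by Remark 3 a subsequence converges to a collision-free path. By the equations, the convergence is in $C^2$ and the limit is a principal arc. The same compactness argument, together with uniqueness, gives continuity.

Finally, add a function linear in $t$ to $x$. This gives
$$
S(a+\alpha,b+\beta,\tau)\le S(a,b,\tau)-\dot x(0)\alpha+\dot x(\tau)\beta+O(\alpha^2+\beta^2),
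$$
locally uniformly. Exchanging the two pairs of ends gives the opposite inequality up to $o(|\alpha|+|\beta|)$. ∎

For every mass ratio, therefore, the principal periodic arcs correspond exactly to the critical points of $S(\cdot,\cdot,\tau)$. The vertical orbits lie on the diagonal $a=b$, and the anti-halo orbits off it.

**Remark 5.** If $q$ is periodic, so is $\sigma q$. Provided the segment between them is collision-free, $\delta=q-\sigma q\in H^-$ lies in the kernel of the form $\int_0^1A''(\sigma q+s\delta)\,ds$. Suppose now that $A''$ is non-degenerate on $H^-$ at a $\sigma$-symmetric periodic arc. It follows that all nearby periodic arcs, for nearby $\tau$ and $\varepsilon$, are $\sigma$-symmetric.

## 4 Further reduction and analysis of Hill's problem

In this section $\varepsilon=0$ and $0<\tau<\pi$, so that $k>1$. We have $A=\frac12B+\int dt/r$, where
$$
\begin{aligned}
B(q)&=\int_0^\tau(\dot x^2+\dot y^2+4x\dot y+3x^2+\dot z^2-z^2)\,dt\\
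&=3\tau x_0^2+\frac\tau2\sum_{n\ge1}\Big[(n^2k^2-1)(x_n^2+z_n^2)+(nky_n+2x_n)^2\Big].
\end{aligned}\tag{4}
$$
Thus $B$ is positive definite on $H$. With $\nu=nk$, the $n$-th bracket in (4) is at least
$$
\nu(\nu-2)(x_n^2+y_n^2+z_n^2). \tag{5}
$$

Along a solution $q$ define
$$
B_V(\varphi)=B(\varphi)-\int V|\varphi|^2=Q_g(\varphi)+3\|\varphi_x\|_2^2 .
$$
By (2), the associated bilinear form satisfies $B_V(q,\varphi)=[\dot x\varphi_x]_0^\tau$ for all $\varphi\in H$. Identity (3) becomes
$$
A(\tilde q)-A(q)=B_V(q,\delta)+\tfrac12B_V(\delta)+\int D_1\,dt,\qquad D_1=\frac{(\tilde r-r)^2(\tilde r+2r)}{2r^3\tilde r}. \tag{6}
$$
As a comparison function we shall use $\psi(s)=(s(1-s))^{2/3}$. It belongs to $H^1_0(0,1)$, and $1/\psi$ is integrable.

### 4.1 Reduction to a strip

For $0<\kappa\le1$ let $H_\kappa=\{q\in H:a=\kappa b\}$. For the principal arc with ends $(\kappa b,b)$, $b>0$, put
$$
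N(b)=b\dot x(\tau)-a\dot x(0)=b\,\frac{d}{db}S(\kappa b,b,\tau).
$$

**Proposition 6.** *The function $N$ has exactly one zero $b(\kappa,\tau)$, where it passes from negative to positive values, and $b(\kappa,\tau)$ is continuous. The corresponding arc $q_{\kappa,\tau}$ minimises $A$ on $H_\kappa$, and every minimiser has the same $r(t)$. Along $q_{\kappa,\tau}$ we have $B_V\ge0$ on $H_\kappa$.*

*Proof.* Let $q$ be the principal arc with ends $(\kappa b,b)$. Every $\tilde q\in H_\kappa$ can be written as $\lambda q+d$ with $d\in H^0$. We have $B_V(q)=N$, $B_V(q,d)=0$ and $B_V(d)\ge0$. Hence
$$
B_V(\tilde q)=\lambda^2N+B_V(d),\qquad
A(\tilde q)-A(q)=\tfrac12(\lambda^2-1)N+\tfrac12B_V(d)+\int D_1\,dt. \tag{7}
$$
The second formula shows that $S(\kappa b,b,\tau)$ is a strictly convex function of $b^2$, with strictly increasing slope $N/(2b^2)$. Since $B$ is positive definite, $S\to\infty$ as $b\to\infty$. So $N>0$ for large $b$.

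Suppose that $N\ge0$ for all $b$. Then $S$ stays bounded as $b\to0$, so the arcs are bounded in $H^1$. By (7), $B_V\ge0$ on $H_\kappa$. Testing this with
$$
\varphi_\kappa=\big(\kappa+(1-\kappa)t/\tau,\,0,\,0\big) \tag{8}
$$
shows that $\int V$ is bounded. By Remark 3 this is incompatible with $a\to0$.

Hence $N$ has exactly one zero, which is continuous by monotonicity. The remaining assertions follow from (7) with $N=0$. ∎

We now define the reduced function and the reduced action:
$$
F(\kappa,\tau)=\dot x(0)\ \text{ along }q_{\kappa,\tau},\qquad \bar S(\kappa,\tau)=\min_bS(\kappa b,b,\tau).
$$
The minimiser $b$ is unique and continuous, so
$$
\partial_\kappa\bar S=-bF. \tag{9}
$$
Since $N=0$ means $\dot x(\tau)=\kappa\dot x(0)$, *the principal periodic arcs with $0<a\le b$ are exactly the arcs $q_{\kappa,\tau}$ with $F(\kappa,\tau)=0$.* For $\kappa=1$ the symmetry $\sigma q=q$ also gives $\dot x(\tau)=-\dot x(0)$, so $F(1,\tau)=0$ for all $\tau$.

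### 4.2 The vertical family

**Lemma 7.** *$q_{1,\tau}=L$ for $\tau\le\pi/2$, and $q_{1,\tau}$ is a vertical orbit for $\pi/2<\tau<\pi$.*

*Proof.* Since $g(L)=4$, the equilibrium is principal exactly when $\tau\le\pi/2$. This gives the first claim.

Let $1<k<2$ and suppose that $q=q_{1,\tau}$ is planar. As $\sigma q=q$, we have $y(\tau/2)=0$. The cyclic shift of $q$ by $\tau/2$ therefore belongs to $H_1$, and it has the same action. By Proposition 6, $r$ has period $\tau/2$. Hence $\int V\sin^2kt=\frac12\int V$, and $Q_g(\sin kt)\ge0$ shows that the mean value of $V$ satisfies $\langle V\rangle\le k^2-1$.

Only even modes occur in $q$. We have $3>k^2-1$, and $\nu(\nu-2)>k^2-1$ for $\nu\ge2k$. So (4) and (5) give
$$
B(q)>(k^2-1)\int r^2\ \ge\ \langle V\rangle\int r^2\ \ge\ \int Vr^2 .
$$
The last step is Chebyshev's inequality, $V$ being a decreasing function of $r^2$. This contradicts $B_V(q)=N=0$. ∎

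### 4.3 Collisions and short periods

Write (2) as $\ddot q=-q/r^3+\mathbf F$, with $\mathbf F=(2\dot y+3x,-2\dot x,-z)$. The angular momentum $\mathbf c=q\times\dot q$ and the Runge–Lenz vector $\mathbf e=\dot q\times\mathbf c-q/r$ satisfy
$$
\dot{\mathbf c}=q\times\mathbf F,\qquad
\dot{\mathbf e}=2(\dot q\cdot\mathbf F)q-(q\cdot\mathbf F)\dot q-(q\cdot\dot q)\mathbf F. \tag{10}
$$

**Lemma 8.** *Given $0<\tau_0<\tau_*<\pi$, there is $\kappa_0\in(0,1)$ such that $F\ne0$ on $(0,\kappa_0]\times[\tau_0,\tau_*]$.*

*Proof.* Otherwise there are periodic arcs $q_j=q_{\kappa_j,\tau_j}$ with $\kappa_j\to0$. Comparison with $(0,0,\psi(t/\tau))\in H_\kappa$ bounds their actions. This bounds their $H^1$ norms and, by integrating $E$ over $[0,\tau]$, their energies.

A subsequence converges uniformly to a path $q$ with $q(0)=0$ and $Q_g\ge0$ on $H^1_0$. By Remark 3, $q$ has no collision in $(0,\tau)$. Testing $B_V\ge0$ with (8) shows that it has none at $t=\tau$ either. So $q$ solves (2) on $(0,\tau]$, and $x(\tau)>0$.

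*The direction of ejection.* The energy bound gives $r|\dot q|^2\le C$, so $\dot{\mathbf e}_j$ is uniformly bounded by (10). Also
$$
\mathbf e_j(0)=\big(a_j|\dot q_j(0)|^2-1,\,0,\,0\big)\to(1,0,0).
$$
Hence $\mathbf e=(1,0,0)+O(t)$ along $q$.

Near $t=0$ we have $d^2(r^2)/dt^2=2/r+O(1)$ and $d(r^2)/dt\to0$, so $r$ is increasing there. From $\mathbf c\to0$ and $|\dot{\mathbf c}|\le C\sqrt r$ we obtain $|\mathbf c|\le Ct\sqrt r$, and thus $|\dot q\times\mathbf c|\le Ct$. Therefore
$$
q/r=(-1,0,0)+O(t). \tag{11}
$$
In particular $x$ is negative at first. Let $t_1\in(0,\tau)$ be its first zero.

*The sign of $y$.* Fix $t_2\in(0,t_1)$ and set
$$
Y=\operatorname{Im}(e^{-it_2}u)=x\sin(t-t_2)+y\cos(t-t_2).
$$
By (1), $\ddot Y+gY=3x\sin(t-t_2)>0$ on $(0,t_2)$, since $t_2<\pi$. By (11), $Y>0$ for small $t>0$. If $Y$ had a first zero $t_3\le t_2$, we would get
$$
Q_g(Y\mathbf 1_{[0,t_3]})=-\int_0^{t_3}Y(\ddot Y+gY)\,dt<0,
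$$
which is impossible. There is no boundary term at $t=0$, because $r|\dot q|\to0$. Hence $y(t_2)=Y(t_2)>0$.

*The contradiction.* On $(0,t_1)$ we now have $\frac{d}{dt}(\dot y+2x)=-Vy<0$. By (11), $y=o(t)$, so the limit of $\dot y+2x$ at $t=0$ is at most zero. Thus $\ddot x+gx=2(\dot y+2x)<0$ on $(0,t_1)$, where also $x<0$. The same integration by parts gives $Q_g(x\mathbf 1_{[0,t_1]})<0$, a contradiction. ∎

**Lemma 9.** *There is $\tau_0\in(0,\pi/\omega_y)$ such that $F\ne0$ for $\kappa<1$ and $\tau\le\tau_0$.*

*Proof.* Suppose that there are periodic arcs $q_{\kappa,\tau}$ with $\kappa<1$ and $\tau\to0$. Identity (6) with $\tilde q=\sigma q$ gives $B_V(\delta)\le0$ for $\delta=\sigma q-q\ne0$. Since $\delta$ has no constant mode, (5) gives $\max V\ge k(k-2)$. Hence $\min r\le C\tau^{2/3}$. Comparison with $(0,0,\tau^{2/3}\psi(t/\tau))$ gives $A\le C\tau^{1/3}$, and $B(q)\ge c\|\dot q\|_2^2$ by (4).

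It follows that the rescaled arcs $\tau^{-2/3}q(\tau t)$ are bounded in $H^1(0,1)$ and have bounded energy. They solve Kepler's equation with a perturbation bounded by $C\tau(|\dot q|+r)$. As in Lemma 8, a subsequence converges to a Kepler motion on $(0,1]$, with $x(1)>0$ and $Q_V\ge0$ on $H^1_0(0,1)$.

If this motion starts at a collision, then $\mathbf e\equiv(1,0,0)$ and $\mathbf c\equiv0$. It then lies on the negative $x$-axis, which is impossible.

Otherwise it joins two points of the positive $x$-axis with $\dot x=0$ at both ends. It is not rectilinear, for then $\ddot x<0$ throughout. So it makes a full revolution. The solution $x$ of $\ddot x+Vx=0$ then has two zeros in $(0,1)$, which contradicts $Q_V\ge0$. ∎

### 4.4 Large amplitudes

**Lemma 10.** *There is $\tau_*\in(\pi/2,\pi)$ such that, for $\tau_*\le\tau<\pi$, we have $F\ne0$ for all $\kappa<1$ and $A''(q_{1,\tau})$ is positive definite on $H^-$. The amplitude of $q_{1,\tau}$ tends to infinity as $\tau\to\pi$.*

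*Proof.* Let $q=q_{\kappa,\tau}$ be periodic, with $\kappa\le1$. Put $\Lambda=(k^2-1)^{-1/3}$, which tends to infinity as $\tau\to\pi$. We write $X\lesssim Y$ for $X\le C(\log\Lambda)^CY$, with $C$ independent of $\kappa$ and $\tau$.

*Step 1: the shape of the orbit.* The path $(0,0,\Lambda\sin kt+\Lambda^{-1/2}\psi(t/\tau))$ lies in $H_\kappa$ and has action at most $C\Lambda^{-1}\log\Lambda$. Therefore
$$
B(q)\lesssim\Lambda^{-1},\qquad \int dt/r\lesssim\Lambda^{-1}.
$$
Put $h=z_1\ge0$. By (4), $h\lesssim\Lambda$, and the $H^1$ distance from $q$ to
$$
\big(x_1\cos kt,\ -\tfrac2kx_1\sin kt,\ h\sin kt\big)
$$
is $\lesssim\Lambda^{-1/2}$. Since $a$ and $b$ are both positive, $|x_1|\lesssim\Lambda^{-1/2}$. Finally, $\max r\ge\tau/\int r^{-1}dt\gtrsim\Lambda$. Thus
$$
\|q-(0,0,h\sin kt)\|\lesssim\Lambda^{-1/2},\qquad \Lambda\lesssim h\lesssim\Lambda. \tag{12}
$$
This proves the last assertion, and shows that $a,b\lesssim\Lambda^{-1/2}$.

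*Step 2: $a,b\gtrsim\Lambda^{-1/2}$.* Put $\ell_1=z\dot x-x\dot z$ and $\ell_2=z\dot y-y\dot z$. The third component of $\mathbf e$ is
$$
e_z=\dot x\ell_1+\dot y\ell_2-z/r .
$$
From (2) and (10),
$$
\dot\ell_1=z(2\dot y+4x),\qquad \dot\ell_2=z(y-2\dot x),
$$
$$
\dot e_z=(7x\dot x+y\dot y)z-(3x^2+2x\dot y-2y\dot x)\dot z .
$$
At $t=0$ we have $\ell_1=-a\dot z(0)$ and $\ell_2=e_z=0$.

Let $T=(\log\Lambda)^{-M}$, with $M$ to be chosen. By (12) and the Cauchy–Schwarz inequality, on $[0,2T]$ we have
$$
|e_z|\lesssim T^{1/2},\qquad |\ell_1+a\dot z(0)|+|\ell_2|\lesssim\Lambda^{1/2}T^{3/2}.
$$
Again by (12), there is a time $t\in[T,2T]$ at which $|\dot x|+|\dot y|\lesssim(\Lambda T)^{-1/2}$, and at that time $z/r=1+o(1)$. Substituting in the formula for $e_z$ gives
$$
|a\dot z(0)\dot x(t)+z/r|\lesssim T^{1/2}.
$$
The powers of $\log\Lambda$ implied so far do not depend on $M$. Fix $M$ so large that the last bound tends to zero. Then $a\dot z(0)\gtrsim\Lambda^{1/2}$.

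On the other hand, integrating the energy gives $E\lesssim\Lambda^2$, and $\dot z(0)^2\le2E+2/a+3a^2$. Hence $\Lambda\lesssim a^2\Lambda^2+a+a^4$. As $a\to0$, this gives $a\gtrsim\Lambda^{-1/2}$. The same argument for $\sigma q$ gives the bound for $b$.

*Step 3: the second variation.* Let $p$ be any path on the segment between $q$ and $\sigma q$. It satisfies (12), and $\alpha=p_x(0)$ lies between $a$ and $b$. On $[0,\tau/2]$ put $p_0=(\alpha,0,h\sin kt)$. There
$$
|p-p_0|\lesssim\Lambda^{-1/2}t^{1/2},\qquad |p_0|\ge c(\alpha+ht)\ge2c\sqrt{\alpha ht},
$$
and so $|p-p_0|\lesssim\Lambda^{-3/4}|p_0|$. In particular $p$ is collision-free on this half of the interval. Moreover,
$$
\int_0^{\tau/2}\frac{dt}{|p_0|^3}\le\frac{C}{\alpha^2h}\lesssim1,\qquad
\int_0^{\tau/2}\frac{t^{1/2}\,dt}{|p_0|^3}\le\frac{C}{(\alpha h)^{3/2}}\lesssim\Lambda^{-3/4}.
$$

Let $\delta\in H^-$, so that $\delta(t)=(\delta_x(0),0,0)+O(t^{1/2}\|\delta\|)$. In the Hessian of $1/r$, replace $p$ by $p_0$ and $\delta$ by $\delta(0)$. By the estimates above, up to an error $\lesssim\Lambda^{-3/4}\|\delta\|^2$,
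$$
\int_0^{\tau/2}\nabla^2\tfrac1r(p)(\delta,\delta)\,dt=I\,\delta_x(0)^2,\qquad
I=\int_0^{\tau/2}\frac{2\alpha^2-h^2\sin^2kt}{(\alpha^2+h^2\sin^2kt)^{5/2}}\,dt .
$$
Replacing $\sin kt$ by $kt$ changes $I$ by at most $C\int ht^3(\alpha+ht)^{-4}dt\lesssim\Lambda^{-3}$. Extending the integral to infinity changes it by a term of the same order. The resulting integral equals $1/(\alpha^2hk)$, so $I\gtrsim1$. The interval $[\tau/2,\tau]$ is treated in the same way.

On $H^-$ the modes $x_0$ and $z_1$ are absent. So (4) gives $B(\delta)+\delta_x(0)^2\ge c\|\delta\|^2$, uniformly as $k\to1$. Altogether,
$$
A''(p)(\delta,\delta)\ge\Big[c(\log\Lambda)^{-C}-C(\log\Lambda)^C\Lambda^{-3/4}\Big]\|\delta\|^2 .
$$
The bracket is positive for large $\Lambda$. By Remark 5, $q=\sigma q$, that is, $\kappa=1$. ∎

*Proof of Theorem 1.* A vertical orbit with $a>0$ is principal and periodic, so it equals $q_{1,\tau}$. Lemma 7 and Proposition 6 give existence and continuity. As $\tau\downarrow\pi/2$ these orbits tend to $L$, so near $L$ they are the vertical Lyapunov orbits. Lemma 10 gives the behaviour as $\tau\to\pi$.

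An anti-halo orbit has $\tau<\pi$, because $g>1$ and $Q_g(\sin kt)\ge0$. If $a,b>0$, then up to $\sigma$ it is an arc $q_{\kappa,\tau}$. By Lemmas 8–10, $(\kappa,\tau)$ lies in the compact rectangle
$$
\mathcal R=[\kappa_0,1]\times[\tau_0,\tau_*],
$$
on which $q_{\kappa,\tau}$ depends continuously. ∎

## 5 Implications for the restricted problem

### 5.1 Persistence of the reduction

Fix $\mathcal R$ as above, and choose constants with $0<b_-<b(\kappa,\tau)<b_+$ on $\mathcal R$. By Proposition 4, $N$ is also defined for $\varepsilon\neq0$.

**Proposition 11.** *For small $|\varepsilon|$ and all $(\kappa,\tau)\in\mathcal R$, the function $N$ has exactly one zero in $[b_-,b_+]$, where it passes from negative to positive values.*

*Proof.* By continuity, $N(b_-)<0<N(b_+)$. Suppose that, along a sequence $\varepsilon\to0$, there are two distinct zeros, with arcs $q$ and $\tilde q$. Along a subsequence both converge in $C^2$ to the same Hill arc. We show that eventually $A(\tilde q)>A(q)$. By symmetry this is absurd.

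Write $\tilde q=\lambda q+d$, with $\lambda\ne1$ and $d\in H^0$. Put $\delta=\tilde q-q$, $\Delta=\tilde r^2-r^2$ and $B_g(\varphi)=Q_g(\varphi)+3\|\varphi_x\|_2^2$. The function $\xi^{-1/2}$ is uniformly convex on the relevant range, and $w''\to3$. So (3) gives
$$
2\big(A(\tilde q)-A(q)\big)\ge B_g(\delta)+c\|\Delta\|_2^2-o(1)\|\delta_x\|_2^2 .
$$
Since $N=0$, for $\varphi\in H_\kappa$ we have $B_g(q,\varphi)=\int(3x-f)\varphi_x=o(1)\|\varphi_x\|_2$. Substituting $\delta=(\lambda-1)q+d$, we obtain
$$
2\big(A(\tilde q)-A(q)\big)\ge B_g(d)+c\|\Delta\|_2^2-o(1)\big[(\lambda-1)^2+\|d_x\|_2^2\big]. \tag{13}
$$

Let $\chi$ be the normalised first Dirichlet eigenfunction of $-d^2/dt^2-g$. Its eigenvalue is non-negative, and the second eigenvalue is bounded away from zero. So $Q_g(d)$ controls the parts of $e^{it}(d_x+id_y)$ and of $d_z$ that are orthogonal to $\chi$. The remaining planar part is $\beta\chi$ with $\beta\in\mathbb C$. It contributes $\operatorname{Re}(\beta e^{-it})\chi$ to $d_x$, and the $L^2$ norm of this function is at least $c|\beta|$. Hence
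$$
\|d_x\|_2^2+\|d_y\|_2^2+\|d_z^\perp\|_2^2\le CB_g(d), \tag{14}
$$
where $d_z^\perp$ is the part of $d_z$ orthogonal to $\chi$.

Since $z$ is a multiple of $\chi$, possibly zero, there is a real number $\beta'$ such that
$$
\Delta=(\lambda^2-1)(x^2+y^2)+\beta'\chi^2+O\big(|d_x|+|d_y|+|d_z^\perp|\big).
$$
The limits of $x^2+y^2$ and $\chi^2$ are linearly independent, because only the second vanishes at $t=0$. Therefore
$$
(\lambda-1)^2\le C\big(\|\Delta\|_2^2+B_g(d)\big).
$$
Together with (14), this makes the right-hand side of (13) positive. ∎

We can thus define $q_{\kappa,\tau}$, $F$ and $\bar S$ on $\mathcal R$ for small $|\varepsilon|$, with $b$ restricted to $[b_-,b_+]$. They are continuous in $(\kappa,\tau,\varepsilon)$ by uniqueness and compactness. Formula (9) remains valid, and $F(1,\tau)=0$.

### 5.2 Construction of the bridge

*Proof of Theorem 2.* With $\nu=nk$, the second variation at $L$ is
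$$
\tau(1+2c_2)x_0^2+\frac\tau2\sum_{n\ge1}\Big[(\nu^2+1+2c_2)x_n^2+4\nu x_ny_n+(\nu^2+1-c_2)y_n^2+(\nu^2-c_2)z_n^2\Big]. \tag{15}
$$
The planar block of the $n$-th bracket has determinant $(\nu^2-\omega_y^2)(\nu^2+\lambda_x^2)$, where $\pm\lambda_x$ are the real eigenvalues at $L$.

*The side $\kappa=1$.* For $\tau\le\pi/\omega_z$ the equilibrium is principal, so $q_{1,\tau}=L$. We claim that for $\pi/\omega_z<\tau\le\tau_*$ and small $|\varepsilon|$ the arc $q_{1,\tau}$ is not planar.

Otherwise take a sequence of planar arcs with $\varepsilon\to0$. By Lemma 7 they tend to $L$, with $\tau\to\pi/2$. At $k=2$ the planar part of (15) is non-degenerate. By the implicit function theorem, the equilibrium is then the only nearby planar periodic arc. But the equilibrium is not principal for $\tau>\pi/\omega_z$, which proves the claim.

So $v_\tau=q_{1,\tau}$ is a continuous curve of vertical orbits issuing from $L$. By Lyapunov's theorem it continues the vertical Lyapunov family.

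*The other three sides.* Let $\Sigma$ be the closure of
$$
\{(\kappa,\tau)\in\mathcal R:\ \kappa<1,\ F(\kappa,\tau)=0\}.
$$
For $\varepsilon=0$, Lemmas 8–10 show that $F$ has no zero with $\kappa<1$ on the sides $\kappa=\kappa_0$, $\tau=\tau_0$ and $\tau=\tau_*$. At the corners $(1,\tau_0)$ and $(1,\tau_*)$ the second variation is positive definite on $H^-$, by (15) and Lemma 10 respectively. By Remark 5 and compactness, $\Sigma$ avoids these three closed sides for all small $|\varepsilon|$. This fixes $\mu_0$.

*The change of sign.* For $\tau\le\pi/\omega_z$, the form (15) is degenerate on $H^-$ only at $\tau=\pi/\omega_y$. By Remark 5, $\Sigma$ can meet the side $\kappa=1$ only at $P=(1,\pi/\omega_y)$ and at points with $\tau>\pi/\omega_z$. Near any point $(1,\tau)\notin\Sigma$, the function $F$ has a constant sign for $\kappa<1$. We determine this sign on both sides of $P$.

If $\tau<\pi/\omega_y$, then (15) is positive definite and $L$ is a strict local minimiser of $A$ on $H$. So $\bar S(\kappa,\tau)>\bar S(1,\tau)$ for $\kappa<1$ near $1$. By (9), the sign of $F$ is positive.

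If $\pi/\omega_y<\tau<\pi/\omega_z$, the planar block with $n=1$ has a negative direction. Along it $x_1\ne0$, because $k^2+1-c_2>0$. Moving from $L$ in this direction, with $a<b$, gives $\bar S(\kappa,\tau)<\bar S(1,\tau)$ for $\kappa<1$ near $1$. So the sign of $F$ is negative.

The sign of $F$ thus extends to a locally constant function on $\mathcal R\setminus\Sigma$. It takes opposite values at two points of the side $\kappa=1$, just below and just above $P$. Hence $\Sigma$ separates these two points in $\mathcal R$.

By the Phragmén–Brouwer property of the disc (Kuratowski 1968, §57), if a closed set separates two points, then so does one of its components. That component must meet both arcs of $\partial\mathcal R$ joining the two points. It therefore contains $P$ and a point $(1,\tau)$ with $\pi/\omega_z<\tau<\tau_*$.

*The path.* Represent the arc $q_{\kappa,\tau}$ by the data $(a,\dot y(0),\dot z(0),\tau)$. This is a homeomorphism of $\Sigma$ onto a compact set. Near a principal arc, positivity of $Z$ on $(0,\tau)$ is equivalent to $Z(\tau)\ge0$. So this compact set is the closure of a set locally defined by the analytic conditions
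$$
y(\tau)=z(\tau)=\dot x(\tau)=0,\qquad \dot z(0)\ge0,\qquad Z(\tau)\ge0,\qquad a<b,
$$
together with the bounds on $a/b$, $b$ and $\tau$.

It is therefore compact and semianalytic. By Łojasiewicz (1964), it has a finite triangulation in which $\{\dot z(0)=0\}$ and $\{a=b\}$ are subcomplexes. Choose a simple edge path from $P$ to another point of the side $\kappa=1$, and stop at its first return to that side. This defines $\gamma_\theta$ and proves items 1 and 2.

Near $\theta=0$ the arcs are close to $L$ and have $\tau<\pi/\omega_z$. So $Q_g$ is positive definite on $H^1_0$, which forces $z\equiv0$. By Lyapunov's theorem these arcs are the planar Lyapunov orbits. Near $\theta=1$ the arcs are close to a vertical orbit and have $a<b$, so they are anti-halo. Let $\theta_1$ be the end of the first planar stretch, and $\theta_2$ the last parameter at which the orbit is planar. This gives items 3 and 4. ∎

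The orbits $\gamma_{\theta_1}$ and $\gamma_{\theta_2}$ are limits of non-planar arcs, so $Z(\tau)=0$ along them. They are therefore vertical critical orbits in the sense of Hénon. By Remark 5, the second variation at $\gamma_1$ is degenerate on $H^-$, as is required for a symmetry-breaking bifurcation of the vertical family.

## 6 Open questions and conclusions

Both anti-halo bifurcations predicted by the resonant normal form occur in the full equations near Hill's limit, and they are joined by a path of periodic orbits. Three questions remain.

First, $\mu_0$ comes from compactness arguments and is not explicit, so we do not certify any particular physical mass ratio. Proposition 4 holds for every $\mu$. However, the second reduction and the a priori bounds use the quadratic form of Hill's tidal potential. Extending Theorem 2 to all $\mu\le1/2$ requires substitutes for Proposition 6 and Lemmas 7–10.

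Second, we have not excluded that the path returns to the plane finitely many times before it reaches the vertical family. The equality $\theta_1=\theta_2$ would follow if Hill's problem had only one principal planar periodic arc with $0<a<b$ and $Z(\tau)=0$, and if that arc persisted uniquely for small $\mu$.

Third, the method gives no information on Floquet multipliers. The exchanges of stability at the ends of the bridge, and the invariant tori described by the normal form, are not addressed here.

## References

Albouy, A., Ureña, A.J.: How many Keplerian arcs are there between two points of spacetime? arXiv:2302.06013 (2023)

Aydin, C., Batkhin, A.: Studying network of symmetric periodic orbit families of the Hill problem via symplectic invariants. arXiv:2410.21245 (2024)

Benguria, R., Brezis, H., Lieb, E.H.: The Thomas–Fermi–von Weizsäcker theory of atoms and molecules. Commun. Math. Phys. 79, 167–180 (1981)

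Brezis, H., Oswald, L.: Remarks on sublinear elliptic equations. Nonlinear Anal. 10, 55–64 (1986)

Ceccaroni, M., Celletti, A., Pucacco, G.: Halo orbits around the collinear points of the restricted three-body problem. Physica D 317, 28–42 (2016)

Celletti, A., Pucacco, G., Stella, D.: Lissajous and halo orbits in the restricted three-body problem. J. Nonlinear Sci. 25, 343–370 (2015)

Chenciner, A., Desolneux, N.: Minima de l'intégrale d'action et équilibres relatifs de $n$ corps. C. R. Acad. Sci. Paris Sér. I 326, 1209–1212 (1998)

Doedel, E.J., et al.: Elemental periodic orbits associated with the libration points in the circular restricted 3-body problem. Int. J. Bifurc. Chaos 17, 2625–2677 (2007)

Gómez, G., Mondelo, J.M.: The dynamics around the collinear equilibrium points of the RTBP. Physica D 157, 283–321 (2001)

Hénon, M.: Vertical stability of periodic orbits in the restricted problem. II. Hill's case. Astron. Astrophys. 30, 317–321 (1974)

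Kuratowski, K.: Topology, Vol. II. Academic Press (1968)

Lin, M.: A coupling normal form for reversible center–center Hamiltonians with application to the restricted three-body problem. arXiv:2610.25355 (2026)

Łojasiewicz, S.: Triangulation of semi-analytic sets. Ann. Scuola Norm. Sup. Pisa 18, 449–474 (1964)

Meyer, K.R., Hall, G.R., Offin, D.: Introduction to Hamiltonian Dynamical Systems and the N-Body Problem, 2nd edn. Springer (2009)

Michalodimitrakis, M.: Hill's problem: families of three-dimensional periodic orbits (part I). Astrophys. Space Sci. 68, 253–268 (1980)

Pucacco, G.: Structure of the center manifold of the $L_1,L_2$ collinear libration points in the restricted three-body problem. arXiv:1909.03299 (2019)

Rabinowitz, P.H.: Some global results for nonlinear eigenvalue problems. J. Funct. Anal. 7, 487–513 (1971)

The figure eight is the unique action minimiser in its symmetry class. Preprint, arXiv:2612.12537 (2026)

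Walawska, I., Wilczak, D.: Validated numerics for period-tupling and touch-and-go bifurcations of symmetric periodic orbits in reversible systems. arXiv:1903.01195 (2019)

Zagouras, C., Markellos, V.V.: Three-dimensional periodic solutions around equilibrium points in Hill's problem. Celest. Mech. 35, 257–267 (1985)
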